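\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mcl}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Robust Model Selection and\\ Nearly-Proper Learning for GMMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Li and Moitra showed that a distribution $\eps$-close to a mixture of $k$
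univariate Gaussians can be learned in polynomial time, to error $\wt{O}(\eps)$, by a
mixture of $\wt{O}(k)$ Gaussians. We give a short proof of their theorem. Like them, we
start from a standard piecewise polynomial density estimate. We then observe that
\emph{any} piecewise polynomial density can be turned into a small Gaussian mixture:
bisection writes it as a mixture of Beta densities, and each Beta density is
approximated by an explicit sum of Gaussians. This conversion is deterministic and
solves no optimization problem. It also improves the error to $O(\eps)$, using
$O(k\log^6 1/\eps)$ components.
\end{abstract}

\section{Introduction}

How many Gaussians does it take to explain a data set? This is the problem of
\emph{model selection}, and one way to attack it is to fit the data by a Gaussian
mixture model (GMM) that is as small as possible. In one dimension, fitting the data is
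well understood: a distribution close to a mixture of $k$ Gaussians (a $k$-GMM) can be
learned efficiently by a piecewise polynomial \cite{CDSS,ADLS}. The difficulty lies in
making the hypothesis a GMM. The known algorithms that return exactly $k$ components
take time exponential in $k$ \cite{DK,LS}.

Liu, Li and Moitra \cite{LLM} showed that polynomial time is possible if we allow a
polylogarithmic factor more components. After computing a piecewise polynomial estimate,
their algorithm searches for intervals adapted to the unknown components and refits the
estimate on each of them. Here we ask whether any search is needed. The answer is no.
The estimate can be converted directly, by an argument that never refers to the unknown
mixture.

\subsection{Learning and model selection for GMMs}

We prove the main theorem of \cite{LLM} (their Theorem 1.1) in the following form.
Throughout, $0<\eps<1/2$, and $\wt{O}$ hides factors polylogarithmic in $k/\eps$.

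\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and an algorithm with the following guarantee.
Suppose that a distribution $f$ on $\R$ satisfies $d_{\TV}(f,\mcl{M})\le\eps$ for some
$k$-GMM $\mcl{M}$. From $\wt{O}(k/\eps^2)$ samples of $f$, in $\poly(k/\eps)$ time, the
algorithm computes a GMM $\wt{\mcl{M}}$ with at most $K=O(k\log^6 1/\eps)$ components
such that, with probability at least $0.9$,
\[
d_{\TV}(\wt{\mcl{M}},f)\le C\eps\,.
\]
\end{theorem}

\noindent Nothing is assumed about the weights, means or variances of $\mcl{M}$. The
statement in \cite{LLM} has $\wt{O}(k)$ components and error $\wt{O}(\eps)$. Our bounds
involve no $\log k$ factors, though we have not tried to optimize the exponent $6$.
Their model selection result (their Theorem 1.2) follows in the same way as in their
paper.

\begin{theorem}\label{thm:selection}
Let $C,K$ be as above, and let $\mcl{D}$ be a density that we can evaluate and sample
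from. In $\poly(k/\eps)$ time, and with success probability at least $0.8$, we can
distinguish the case that $\mcl{D}$ is within TV distance $\eps$ of some $k$-GMM from
the case that it is farther than $(C+2)\eps$ from every $K$-GMM.
\end{theorem}

The new ingredient is a statement about approximation. Call a function on $\R$
\emph{$t$-piecewise degree $d$} if $\R$ splits into $t$ intervals on each of which it is
a polynomial of degree at most $d$. Write $p_+=\max(p,0)$.

\begin{theorem}\label{thm:convert}
Let $p$ be an integrable $t$-piecewise degree $d$ function, where $d\ge1$, and put
\begin{equation}\label{eq:L}
L=\lceil 24d+4\log 1/\eps\rceil+100\,.
\end{equation}
In deterministic time $t\cdot\poly(L)$ we can compute a nonnegative combination $g$ of
$O(tdL^5)$ Gaussians such that $\norm{g-p_+}_1\le 3\eps\norm{p}_1$.
\end{theorem}

\begin{remark}
As \cite{LLM} point out, a good improper hypothesis need not certify that a small GMM
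fits the data. Theorem~\ref{thm:convert} shows that a piecewise polynomial hypothesis
with few pieces and low degree does certify this.
\end{remark}

\subsection{Related work}

\paragraph{Learning mixtures of Gaussians.}
The piecewise polynomial learner is due to Chan, Diakonikolas, Servedio and Sun
\cite{CDSS}. It was made nearly linear time by Acharya, Diakonikolas, Li and Schmidt
\cite{ADLS}, and recently extended to Hellinger distance by Compton and Li \cite{CL}.
The plan of post-processing its output into a GMM appears in the work of Li and Schmidt
\cite{LS}. Before \cite{LLM}, polynomial time algorithms for general GMMs used many more
components, for instance $O(k/\eps^3)$ in \cite{BSZ}.

The closest work is \cite{LLM} itself. Their post-processing has five parts: a learner
for well-conditioned mixtures, based on Fourier regression and Carath\'eodory's theorem;
a Gaussian approximation to the indicator of an interval; a localization step;
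structural results about intervals adapted to the unknown components; and a dynamic
program. We keep two of their ideas, namely that Gaussians at geometrically shrinking
scales can form a sharp edge, and that products of Gaussians are Gaussian. Our
Theorem~\ref{thm:beta} extends their indicator approximation to Beta densities, with a
different proof, and this extension makes the other four parts unnecessary. We do not
treat their separate theorem on Fourier-sparse interpolation.

\paragraph{Approximation theory.}
Beylkin and Monz\'on \cite{BM} approximate negative powers by sums of exponentials or
centered Gaussians, by discretizing an integral over scales. Darrow \cite{Darrow} uses
quadrature of Gaussians whose centers move with their widths, as ours do, to find the
sharp rate of uniform approximation of a fixed piecewise analytic function. That result
allows signed weights, whereas we need nonnegative weights and bounds that are uniform
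over all polynomials. The contour argument for the quadrature error is classical
\cite{TW}. Polynomials with nonnegative Bernstein coefficients were studied by Lorentz
\cite{Lorentz}. Our Claim~\ref{claim:bernstein} is a weak form of the classical
one-circle theorem, and the bisection built on it is the standard one from real root
isolation; see \cite{MRR}.

\section{Technical overview}

We identify a distribution with its density when it has one, so that $d_{\TV}$ is half
the $L^1$ distance. Logarithms are natural. Running times count arithmetic operations
and comparisons on real numbers, together with evaluations of $\exp$ and square roots.

\subsection{From samples to polynomials}

The only result from learning theory that we import is the improper learner that is also
the first step of \cite{LLM}.

\begin{theorem}[{\cite{CDSS}; see also \cite[Theorems 1 and 43]{ADLS}}]\label{thm:improper}
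There are an absolute constant $C_0$ and an algorithm with the following guarantee. If
$d_{\TV}(f,\mcl{M})\le\eps$ for a $k$-GMM $\mcl{M}$, then from $\wt{O}(k/\eps^2)$
samples of $f$, in $\poly(k/\eps)$ time, it computes an $O(k)$-piecewise degree
$O(\log1/\eps)$ function $p$ such that $\norm{p-\mcl{M}}_1\le C_0\eps$ with probability
at least $0.9$.
\end{theorem}

\noindent After this step we use neither the samples nor the mixture $\mcl{M}$.

\subsection{The Beta case}

Let $\phi$ be a narrow Gaussian bump centered at $1$. Its dilate $\phi(xe^v)$ is a bump
centered at $e^{-v}$ whose width is a small fraction of $e^{-v}$, so it is tiny for
$x<0$. Give this bump the weight $e^{-av}$ and integrate over a long range of $v$. For
$x>0$, the substitution $v\mapsto v-\log x$ shows that the result is essentially a
constant times $x^a$. The integrand is analytic in $v$, so a short Riemann sum does
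equally well. We thus get a positive sum of Gaussians $A_a(x)$ that is nearly
proportional to $x^a$ on $(0,1]$ and nearly zero to the left of $0$.

The product $A_a(x)A_b(1-x)$ is again a positive sum of Gaussians. It is nearly
proportional to $x^a(1-x)^b$ on $[0,1]$, and it is nearly zero on \emph{both} sides of
that interval. In other words, it approximates a Beta density.

\subsection{The general case}

A positive polynomial on an interval need not be a positive combination of Beta
densities of the same degree. It is one, however, if none of its complex roots has real
part inside the interval. A polynomial of degree $d$ has at most $d$ roots, so repeated
bisection produces a short list of such intervals covering almost all of the mass.

The whole algorithm is therefore: learn $p$, bisect its pieces, replace each Beta
density by its Gaussian formula, and normalize.

\subsection{Hypothesis testing for model selection}

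\begin{proof}[Proof of Theorem~\ref{thm:selection} from Theorem~\ref{thm:main}]
Run the learner on $\mcl{D}$, and report the second case if it does not return a $K$-GMM
$\wt{\mcl{M}}$ within its time bound. Otherwise, note that
\[
d_{\TV}(\mcl{D},\wt{\mcl{M}})=\mathbb{E}_{x\sim\mcl{D}}\big(1-\wt{\mcl{M}}(x)/\mcl{D}(x)\big)_+
\]
is the mean of a $[0,1]$-valued variable. With $O(1/\eps^2)$ fresh samples we estimate it
to within $\eps$ with probability $0.95$. Report the first case exactly when the estimate
is at most $(C+1)\eps$. This is correct with probability at least $0.85$ in the first
case and at least $0.95$ in the second.
\end{proof}

\subsection{Paper organization}

Section~\ref{sec:beta} handles Beta densities. Section~\ref{sec:full} carries out the
bisection and proves Theorems~\ref{thm:convert} and~\ref{thm:main}.
Appendix~\ref{app:tools} collects three standard facts: the error of the midpoint rule,
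Markov's inequality for polynomials, and the cost of normalizing.

\section{Approximating Beta Densities Using Gaussians}\label{sec:beta}

Fix $d\ge1$ and $\eps$, and let $L$ be as in \eqref{eq:L}. For integers $a,b\ge0$ with
$a+b=d$, the Beta density is
\[
B_{a,b}(x)=(d+1)\binom{d}{a}x^a(1-x)^b\,1_{[0,1]}(x)\,.
\]

\begin{theorem}\label{thm:beta}
In $\poly(L)$ time we can compute GMMs $\mcl{M}_{a,b}$, for all $a+b=d$, such that
$\norm{\mcl{M}_{a,b}-B_{a,b}}_1\le2\eps$. All of them are mixtures of the same $O(L^4)$
Gaussians.
\end{theorem}

\subsection{Approximating a Power}

\begin{definition}
Let $\phi(z)=e^{-L(z-1)^2}$, and let $\Lambda$ be the set of the $L(L+2)$ points of
$\frac1L(\Z+\frac12)$ that lie in $[-2,L]$. For $0\le a\le d$ define
\[
A_a(x)=\frac1L\sum_{v\in\Lambda}e^{-av}\phi(xe^v)\,,\qquad
c_a=\int_{-2}^{2}e^{-av}\phi(e^v)\,dv\,.
\]
We abbreviate $W=(L+2)e^{2d}$ and $\eta=e^{-L/2}$.
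\end{definition}

We first bound $\phi$ in a sector around the positive axis.

\begin{claim}\label{claim:sector}
Let $r\ge0$ and $|\theta|\le1/2$. Then $|\phi(re^{i\theta})|\le e^L$. If also
$r\notin(e^{-2},e^2)$, then $|\phi(re^{i\theta})|\le\eta$.
\end{claim}
\begin{proof}
Since $\cos2\theta\ge1/2$,
\[
\operatorname{Re}\big[(re^{i\theta}-1)^2\big]=r^2\cos2\theta-2r\cos\theta+1\ge\tfrac12(r-2)^2-1\,.
\]
The right side is always at least $-1$, and it is at least $1/2$ when $r\le1/4$ or
$r\ge4$.
\end{proof}

\begin{lemma}\label{lem:power}
For $0\le a\le d$ the following hold.
\begin{enumerate}
\item $0\le A_a(x)\le W$ for all real $x$, and $1/(2L)\le c_a\le W$.
\item $\int_{-\infty}^0A_a(x)\,dx\le W\eta$.
\item $|A_a(x)-c_ax^a|\le2W\eta$ for $\eta\le x\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|e^{-av}|\le e^{2d}$ whenever $\operatorname{Re}v\ge-2$, and $0<\phi\le1$ on
$\R$. This gives the upper bounds in the first item. For the lower bound on $c_a$, the
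integrand is at least $e^{-1/L}\ge1/2$ on $[-1/L,0]$.

If $x\le0$ and $v\ge-2$, then $(xe^v-1)^2\ge1+2e^{-2}|x|\ge1+|x|/4$. Hence
$A_a(x)\le We^{-L}e^{-L|x|/4}$ for $x\le 0$, and integrating gives the second item.

For the third, fix $x\in[\eta,1]$ and let $F(v)=e^{-av}\phi(xe^v)$. Consider the
rectangle $-2\le\operatorname{Re}v\le L$, $|\operatorname{Im}v|\le1/2$. By
Claim~\ref{claim:sector}, $|F|\le e^{2d}e^L$ on its horizontal sides. As $x e^{-2}\le
e^{-2}$ and $xe^L\ge e^2$, the same claim gives $|F|\le e^{2d}\eta$ on its vertical
sides. So the midpoint rule (Lemma~\ref{lem:midpoint}) gives
\[
\Big|A_a(x)-\int_{-2}^LF(v)\,dv\Big|\le2e^{2d}\eta+\frac{2We^L}{e^{\pi L}-1}\le W\eta\,.
\]
The window $\{v:|v+\log x|\le2\}$ lies inside $[-2,L]$. Substituting $w=v+\log x$ shows
that the integral of $F$ over this window is exactly $c_ax^a$. On the rest of $[-2,L]$ we
have $0\le F\le e^{2d}\eta$ by Claim~\ref{claim:sector}, so the rest contributes at most
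$W\eta$.
\end{proof}

\subsection{Approximating a Beta Density}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Let $\mcl{M}_{a,b}=P/\norm{P}_1$, where
\[
P(x)=A_a(x)A_b(1-x)=\frac1{L^2}\sum_{u,v\in\Lambda}e^{-au-bv}\,\phi(xe^u)\,\phi\big((1-x)e^v\big)\,.
\]
Each product $\phi(xe^u)\phi((1-x)e^v)$ is the exponential of a strictly concave
quadratic in $x$. It is thus a positive multiple of a Gaussian density, and completing the
square gives its mean, variance and mass. These $|\Lambda|^2=O(L^4)$ Gaussians do not
depend on $a$ or $b$.

We compare $P$ with $Q(x)=c_ac_b\,x^a(1-x)^b1_{[0,1]}(x)$ using Lemma~\ref{lem:power}.
Outside $[0,1]$, the first two items give $\int P\le2W^2\eta$. On
$[0,\eta]\cup[1-\eta,1]$, both functions take values in $[0,W^2]$, so this set
contributes at most $2W^2\eta$. On $[\eta,1-\eta]$, the first and third items give
$|P-Q|\le4W^2\eta$. Altogether,
\[
\norm{P-Q}_1\le8W^2\eta\,,\qquad\text{while}\qquad
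\norm{Q}_1=\frac{c_ac_b}{(d+1)\binom da}\ge\frac1{4L^2\,4^d}\,.
\]
Since $32L^2(L+2)^2\le e^{L/4}$ for $L\ge100$, the choice \eqref{eq:L} yields
\[
\frac{\norm{P-Q}_1}{\norm{Q}_1}\le32L^2(L+2)^2e^{6d}e^{-L/2}\le e^{6d-L/4}\le\eps\,.
\]
Finally $Q/\norm{Q}_1=B_{a,b}$, so Fact~\ref{fact:normalize} completes the proof.
\end{proof}

\section{Nearly-Properly Learning GMMs: The General Case}\label{sec:full}

\subsection{Decomposing into Beta Densities}

\begin{definition}
Let $q$ be a real polynomial of degree at most $d$ and let $J=[\alpha,\beta]$. Put
$y=(x-\alpha)/(\beta-\alpha)$ and expand $q$ in the Bernstein basis,
\[
q(x)=\sum_{a=0}^dq_a\,y^a(1-y)^{d-a}\,.
\]
Call $J$ \emph{good} for $q$ if the $q_a$ are all nonnegative or all nonpositive.
\end{definition}

Goodness can be tested in $\poly(d)$ time. If $J$ is good, then $q_+1_J$ is either zero or
a nonnegative combination of the densities $B_{a,d-a}$ rescaled to $J$.

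\begin{claim}\label{claim:bernstein}
If no complex root of $q$ has real part in $(\alpha,\beta)$, then $J$ is good for $q$.
\end{claim}
\begin{proof}
Factor $q$ over the reals, in the variable $y$. Up to a constant, it is a product of
factors $\ell(y)$ and $\ell(y)^2+s^2$, where $s$ is real and $\ell(y)=\pm(y-r)$ for a
real $r\notin(0,1)$. Choose each sign so that $\ell\ge0$ on $[0,1]$. The identities
\[
\ell(y)=\ell(1)\,y+\ell(0)\,(1-y)\,,\qquad1=y+(1-y)
\]
express every factor as a homogeneous form in $y$ and $1-y$ with nonnegative
coefficients. The same is then true of their product, and multiplying by a power of
$y+(1-y)$ raises its degree to $d$.
\end{proof}

\begin{lemma}\label{lem:bisect}
Let $q$ have degree at most $d$, let $I$ be a bounded interval, and let $L$ be as in
\eqref{eq:L}. In $\poly(L)$ time we can find at most $1+dL$ good subintervals of $I$, with
disjoint interiors, such that the set $E\subseteq I$ that they leave uncovered satisfies
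$\int_E|q|\le\eps\int_I|q|$.
\end{lemma}
\begin{proof}
We may assume $q\ne0$. Start with $I$, and for $L$ rounds halve every current interval
that is not good. By Claim~\ref{claim:bernstein}, an interval that is not good has the
real part of a root in its interior, so at any time there are at most $d$ such intervals.
Thus we end with at most $1+dL$ intervals. We keep the good ones. The others have total
length at most $d\,2^{-L}|I|$, so by Fact~\ref{fact:markov} and \eqref{eq:L},
\[
\int_E|q|\le d\,2^{-L}|I|\max_I|q|\le2d(d+1)^2\,2^{-L}\int_I|q|\le\eps\int_I|q|\,.\qedhere
\]
\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
Since $p$ is integrable, it vanishes on its unbounded pieces. Apply
Lemma~\ref{lem:bisect} to each bounded piece, and let $h$ be the restriction of $p_+$ to
the resulting $O(tdL)$ good intervals. Then $\norm{h-p_+}_1\le\eps\norm{p}_1$. Moreover,
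$h$ is an explicit nonnegative combination of rescaled Beta densities, with total weight
$\norm{h}_1\le\norm{p}_1$.

Obtain $g$ by replacing each rescaled $B_{a,b}$ with the correspondingly rescaled
$\mcl{M}_{a,b}$ from Theorem~\ref{thm:beta}. An affine change of variable preserves both
Gaussians and $L^1$ distances between densities, so $\norm{g-h}_1\le2\eps\norm{p}_1$.
Each good interval contributes $O(L^4)$ Gaussians and takes $\poly(L)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=C_0+7$. We may assume $\eps\le1/C$, as otherwise any Gaussian is a valid output.
Compute $p$ by Theorem~\ref{thm:improper}, compute $g$ from $p$ by
Theorem~\ref{thm:convert}, and output $\wt{\mcl{M}}=g/\norm{g}_1$. Here $t=O(k)$ and
$d,L=O(\log1/\eps)$, so there are $O(k\log^61/\eps)$ components.

With probability at least $0.9$ we have $\norm{p-\mcl{M}}_1\le C_0\eps$. In that case
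$\norm{p}_1\le2$, and $\norm{p_+-\mcl{M}}_1\le C_0\eps$ because $\mcl{M}\ge0$. Hence
$\norm{g-\mcl{M}}_1\le(C_0+6)\eps<1$, and in particular $g\ne0$.
Fact~\ref{fact:normalize} gives $d_{\TV}(\wt{\mcl{M}},\mcl{M})\le(C_0+6)\eps$, and
therefore $d_{\TV}(\wt{\mcl{M}},f)\le C\eps$.
\end{proof}

\begin{remark}
The conversion takes only $k\cdot\poly(\log1/\eps)$ time. So when $f$ has a density,
using the learner of \cite[Theorem 43]{ADLS} makes the total running time
$\wt{O}(k/\eps^2)$.
\end{remark}

\appendix
\section{Basic Tools}\label{app:tools}

\subsection{The Midpoint Rule}

The following is the usual contour estimate (see \cite{TW}), on a finite rectangle.

\begin{lemma}\label{lem:midpoint}
Let $\alpha<\beta$ and $L\ge1$ be integers, and let
$\Lambda=\frac1L(\Z+\frac12)\cap[\alpha,\beta]$. Let $F$ be an entire function with
$|F|\le V$ on the vertical sides, and $|F|\le H$ on the horizontal sides, of the rectangle
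$\alpha\le\operatorname{Re}z\le\beta$, $|\operatorname{Im}z|\le1/2$. Then
\[
\Big|\frac1L\sum_{v\in\Lambda}F(v)-\int_\alpha^\beta F\Big|\le2V+\frac{2(\beta-\alpha)H}{e^{\pi L}-1}\,.
\]
\end{lemma}
\begin{proof}
Let $\Gamma_+$ and $\Gamma_-$ be the upper and lower halves of the counterclockwise
boundary of the rectangle. The poles of $1/(1+e^{-2\pi iLz})$ in the rectangle are the
points of $\Lambda$, each with residue $1/(2\pi iL)$. Also
$\int_\alpha^\beta F=\int_{\Gamma_-}F$. So the residue theorem gives
\[
\frac1L\sum_{v\in\Lambda}F(v)-\int_\alpha^\beta F
=\int_{\Gamma_+}\frac{F(z)\,dz}{1+e^{-2\pi iLz}}-\int_{\Gamma_-}\frac{F(z)\,dz}{1+e^{2\pi iLz}}\,.
\]
On the vertical sides the exponentials are positive reals, so the denominators are at
least $1$. On the horizontal sides the denominators have modulus at least $e^{\pi L}-1$.
\end{proof}

\subsection{Two Inequalities}

\begin{fact}\label{fact:markov}
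If $q$ is a real polynomial of degree at most $d$ and $I$ is a bounded interval, then
$|I|\max_I|q|\le2(d+1)^2\int_I|q|$.
\end{fact}
\begin{proof}
Markov's inequality \cite[Chapter 5]{BE} states that $|I|\max_I|R'|\le2n^2\max_I|R|$ for
every real polynomial $R$ of degree at most $n$. Apply it to the antiderivative of $q$
that vanishes at the left end of $I$.
\end{proof}

\begin{fact}\label{fact:normalize}
For nonzero $g,h\in L^1(\R)$ we have
$\big\lVert g/\norm{g}_1-h/\norm{h}_1\big\rVert_1\le2\norm{g-h}_1/\norm{h}_1$.
\end{fact}
\begin{proof}
Both $g/\norm{g}_1$ and $h/\norm{h}_1$ are within $\norm{g-h}_1/\norm{h}_1$ of
$g/\norm{h}_1$.
\end{proof}

\end{document}
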